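\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\SB}{\mathcal{SBSPG}_{2k}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Bt}{\widetilde{B}}

\title{A short proof of the characterization of homomorphism bounds\\ for signed bipartite $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaudou, Foucaud and Naserasr characterized the signed bipartite graphs of unbalanced-girth $2k$ that receive a homomorphism from every signed bipartite $K_4$-minor-free graph of unbalanced-girth at least $2k$. These are the ones having a nonempty $k$-partial signed distance graph with the all $k$-good property.

We give a short proof of this theorem. It rests on one lemma, which describes how a length condition on two-terminal graphs behaves under series and parallel composition. Read in one direction, the lemma gives sufficiency by induction. Read in the other, it gives necessity by a direct construction.

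As an application, we recover with a single computation the fact that the signed projective cube $SPC(2k-1)$ is such a bound.
\end{abstract}

\section{Introduction}

In~\cite{BFN17}, Beaudou, Foucaud and Naserasr determined which graphs of odd-girth $2k+1$ bound the $K_4$-minor-free graphs of odd-girth at least $2k+1$. In~\cite{BFN19}, they proved the analogous theorem for signed bipartite graphs, and deduced the $K_4$-minor-free case of a conjecture of Guenin on signed projective cubes. Foucaud, Naserasr and Xu~\cite{FNX23} later presented both results in a common language. All these works rely on weighted $2$-trees. For sufficiency, the proof in~\cite{BFN19} classifies the $k$-good triples numerically, checks by cases that truncated distances give $k$-good triangles, shows that every such triangle occurs in the target, and then embeds a weighted $2$-tree. For necessity, it introduces an auxiliary class of weighted graphs, takes a minimal bound of that class over a minimal bound of the original class, and reaches a contradiction by attaching gadgets.

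In this paper, we prove the main theorem of~\cite{BFN19} without these steps. We say that a two-terminal graph has \emph{type} $p$ if an unbalanced $2k$-cycle, whose positive side has length $p$, can be attached to its terminals without creating an odd cycle or a shorter unbalanced cycle. A parallel composition has type $p$ exactly when both parts do. A series composition has type $p$ exactly when its parts have types $q$ and $r$ for some $k$-good triple $(p,q,r)$. The ``only if'' halves of these two rules give sufficiency, and the ``if'' halves give necessity. The proof never needs to know which triples are $k$-good. The only outside facts it uses are the standard descriptions of signed homomorphisms and of $K_4$-minor-free graphs.

Section~\ref{sec:notation} contains the notation. The composition rules are proved in Section~\ref{sec:prop} and the theorem in Section~\ref{sec:main}. Section~\ref{sec:appli} treats projective cubes. Section~\ref{sec:conclu} credits the earlier ideas we use and adds two remarks.

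\section{Notation}\label{sec:notation}

An integer $k\geq 2$ is fixed throughout. Graphs are finite and loopless, and they are simple unless called multigraphs or networks. The length of a path $P$ is written $|P|$.

\subsection{Signed graphs}

In a \emph{signed graph}, each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$; we leave the signature out of the notation. The sign of a walk is the product of the signs of its edges. A negative closed walk is called \emph{unbalanced}, and it always contains an unbalanced cycle. The \emph{unbalanced-girth} is the least length of an unbalanced cycle. To \emph{resign} at a vertex is to reverse the signs of the edges at that vertex.

A \emph{homomorphism} is a map of vertices that preserves adjacency and the signs of closed walks. Equivalently, it preserves adjacency and the signs of edges after a suitable resigning of the source~\cite{Z82,NSZ21}. A signed graph \emph{bounds} a class if it receives a homomorphism from each member.

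A signed multigraph is \emph{wide} if it is bipartite and has no unbalanced cycle of length less than $2k$. Its parallel edges then have equal signs, so they do not affect homomorphisms. The class of wide $K_4$-minor-free signed graphs is denoted by $\SB$.

\subsection{Series-parallel networks}

A \emph{network} is a signed multigraph with an ordered pair of distinct vertices, its \emph{terminals}. A \emph{terminal path} is a path joining them. For disjoint networks $M$ and $N$, the \emph{parallel composition} $M\parallel N$ identifies their first terminals and also their second terminals. The \emph{series composition} $M\cdot N$ identifies the second terminal of $M$ with the first terminal of $N$. This becomes the \emph{middle vertex}, and the other two remain terminals. A network is \emph{series-parallel} if it is built by these operations from two-vertex networks with at most one edge.

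\begin{theorem}[\cite{D65,WC83}]\label{thm:sp}
Series-parallel networks are $K_4$-minor-free. Conversely, every $K_4$-minor-free signed graph can be made into a series-parallel network by adding isolated vertices, two of which are the terminals.
\end{theorem}

The converse is usually stated by saying that every $K_4$-minor-free graph is a subgraph of a $2$-tree. To get the form above, note that a $2$-tree is series-parallel, since each new vertex replaces an edge $e$ by $e\parallel(e'\cdot e'')$. Replace each unwanted edge by the edgeless two-vertex network $O$, and then pass from the resulting network $N$ to $O\cdot N\cdot O$.

\subsection{Weights and algebraic distance}

A \emph{weight} is a nonzero residue modulo $2k$. In lengths and inequalities, it stands for its representative in $\{1,\dots,2k-1\}$. Thus the weight $-p$ is $2k-p$. The weights of~\cite{BFN19} are the integers $\pm1,\dots,\pm k$, so our convention only identifies $k$ with $-k$. Section~\ref{sec:k} shows that the statement in~\cite{BFN19} has to be read with this identification.

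For a weight $p$, let $L_p$ be the parallel composition of a positive path of length $p$ and a negative path of length $2k-p$, called its two \emph{sides}. It is an unbalanced $2k$-cycle, unique up to resigning at non-terminal vertices. Resigning at one terminal turns $L_p$ into $L_{-p}$.

Let $B$ be a wide signed graph, and let $u,v$ be vertices at distance $d$, where $1\leq d\leq k$. Their \emph{algebraic distance} $ad(u,v)$ is the weight $d$ if some shortest $u$--$v$ path is positive, and the weight $-d$ otherwise. Whenever we write $ad(u,v)=p$, it is understood that $1\leq d\leq k$.

To keep track of resignings, we use \emph{signed vertices}: these are the symbols $\varepsilon u$ with $\varepsilon\in\{1,-1\}$ and $u\in V(B)$. We put
\[ad(\varepsilon u,\delta v)=\varepsilon\delta\,ad(u,v).\]
A homomorphism of $G$ to $B$ is then given by a map $f$ from $V(G)$ to the signed vertices such that $ad(f(x),f(y))=\sigma(xy)$ for every edge $xy$. The sign of $f(x)$ records whether we resign at $x$. For a network $N$, we write $N\to(a,b)$ if such a map sends its terminals to the signed vertices $a$ and $b$, in this order.

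\begin{observation}\label{obs:cycle}
If $L_p\to(a,b)$, then $ad(a,b)=p$.
\end{observation}

\begin{proof}
Changing the sign of $a$ or $b$ replaces $p$ by $-p$ in both the hypothesis and the conclusion, so we may assume that $a$ and $b$ have sign $1$. They are then joined in $B$ by a positive walk of length $p$ and a negative walk of length $2k-p$. Each is shortest among the walks of its sign, since otherwise $B$ would have an unbalanced closed walk of length less than $2k$. So the distance is $\min\{p,2k-p\}$, and it is attained by a positive path exactly when $p\leq k$.
\end{proof}

\section{Main property: $k$-good triples and types}\label{sec:prop}

\subsection{The all $k$-good property}

We recall the definitions of~\cite{BFN19}. A triple $(p,q,r)$ of weights is \emph{$k$-good} if
\[T_{2k}(p,q,r)=L_p\parallel(L_q\cdot L_r)\]
is wide. A \emph{$k$-partial signed distance graph} of $B$ is a graph $\Bt$ on $V(B)$ whose edges join vertices at distance at most $k$ in $B$ and are weighted by $ad$. It is \emph{nonempty} if it has an edge. It has the \emph{all $k$-good property} if, for each edge $uv$ of $\Bt$ and each $k$-good triple $(p,q,r)$ with $p=ad(u,v)$, some common neighbor $z$ of $u$ and $v$ in $\Bt$ satisfies $(ad(u,z),ad(z,v))=\pm(q,r)$.

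Call two signed vertices \emph{adjacent} in $\Bt$ if their underlying vertices are. The sign $\pm$ can be absorbed into $z$, so the requirement at the edge $uv$ is the following statement for $(a,b)=(u,v)$.
\begin{itemize}
\item[(E)] For each $k$-good triple $(p,q,r)$ with $p=ad(a,b)$, some signed vertex $c$ adjacent in $\Bt$ to both $a$ and $b$ satisfies $ad(a,c)=q$ and $ad(c,b)=r$.
\end{itemize}
Resigning $T_{2k}(p,q,r)$ at its first terminal gives $T_{2k}(-p,-q,r)$, and exchanging its terminals gives $T_{2k}(p,r,q)$. Hence the truth of (E) does not depend on the signs or the order of $a$ and $b$.

\subsection{Types of networks}

A network $N$ \emph{has type $p$} if $N\parallel L_p$ is wide. A network may have several types. The cycles of $N\parallel L_p$ are $L_p$, the cycles of $N$, and the unions of a terminal path of $N$ with a side of $L_p$. So $N$ has type $p$ if and only if it is wide and each of its terminal paths $P$ satisfies
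\begin{equation}\label{eq:type}
|P|\equiv p \pmod 2
\qquad\text{and}\qquad
|P|\geq\begin{cases}p&\text{if $P$ is positive,}\\ 2k-p&\text{if $P$ is negative.}\end{cases}
\end{equation}
In particular, $L_p$ has type $p$. By definition, $(p,q,r)$ is $k$-good if and only if $L_q\cdot L_r$ has type $p$.

\begin{lemma}\label{lem:rules}
Let $M$ and $N$ be networks and let $p$ be a weight.
\begin{itemize}
\item[(i)] If $N$ is wide, then it has a type.
\item[(ii)] $M\parallel N$ has type $p$ if and only if both $M$ and $N$ have type $p$.
\item[(iii)] $M\cdot N$ has type $p$ if and only if there is a $k$-good triple $(p,q,r)$ such that $M$ has type $q$ and $N$ has type $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If there is no terminal path, any weight will do. Otherwise all terminal paths have the same parity. Let $t$ be the largest integer of that parity which is less than $2k$ and at most the length of every positive terminal path. Then $t\geq1$, and we show that $N$ has type $t$. It remains to check that every negative terminal path $Q$ has $|Q|\geq 2k-t$. If some positive terminal path has length $t$, then it forms an unbalanced closed walk with $Q$, which gives the bound. If not, then $t+2\geq 2k$ by maximality, so $2k-t$ is the least positive integer with the parity of $|Q|$.

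(ii) The terminal paths of $M\parallel N$ are those of $M$ and those of $N$. So we need only show that $M\parallel N$ is wide when both parts have type $p$. A cycle lying in neither part consists of one terminal path from each. By~\eqref{eq:type}, its length is even, and is at least $p+(2k-p)$ if it is unbalanced.

(iii) Let $x,y$ be the terminals of $M\cdot N$ and let $z$ be its middle vertex. Suppose that $(M\cdot N)\parallel L_p$ is wide. Applying (i) to it with terminals $x,z$, we can attach some $L_q$ between $x$ and $z$ and keep it wide. Applying (i) to the result with terminals $z,y$, we can also attach some $L_r$ between $z$ and $y$. The wide multigraph so obtained contains $T_{2k}(p,q,r)$, $M\parallel L_q$ and $N\parallel L_r$, as required.

Conversely, let $M$ have type $q$ and $N$ have type $r$, where $(p,q,r)$ is $k$-good. Each cycle of $M\cdot N$ lies in $M$ or in $N$, so $M\cdot N$ is wide. A terminal path of $M\cdot N$ is a terminal path of $M$ followed by one of $N$. Replace these by the sides of $L_q$ and $L_r$ with the same signs. By~\eqref{eq:type}, this keeps the parity and does not increase the length. The new path is a terminal path of $L_q\cdot L_r$, so it satisfies~\eqref{eq:type} for $p$. Hence so does the original path.
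\end{proof}

\section{Main theorem: the characterization of bounds}\label{sec:main}

\begin{theorem}[Beaudou, Foucaud and Naserasr~\cite{BFN19}]\label{thm:main}
Let $B$ be a signed bipartite graph of unbalanced-girth $2k$. Then $B$ bounds $\SB$ if and only if some nonempty $k$-partial signed distance graph of $B$ has the all $k$-good property.
\end{theorem}

\begin{proof}
Let $\Net_p$ be the class of series-parallel networks of type $p$.

\medskip
\noindent\emph{Sufficiency.} Let $\Bt$ be nonempty and have the all $k$-good property. We claim that
\begin{equation}\label{eq:claim}
\text{if $a,b$ are adjacent in $\Bt$ and $ad(a,b)=p$, then $N\to(a,b)$ for all $N\in\Net_p$.}
\end{equation}
We use induction on the construction of $N$. There is nothing to prove if $N$ has no edge. If $N$ is a single edge $e$, then~\eqref{eq:type} forces $p=\sigma(e)$, so $N\to(a,b)$. If $N=N_1\parallel N_2$, then both parts have type $p$ by Lemma~\ref{lem:rules}(ii), so both map to $(a,b)$. If $N=N_1\cdot N_2$, then Lemma~\ref{lem:rules}(iii) gives a $k$-good triple $(p,q,r)$ with $N_1\in\Net_q$ and $N_2\in\Net_r$. For the signed vertex $c$ given by (E), induction yields $N_1\to(a,c)$ and $N_2\to(c,b)$. In both cases, the two maps combine to give $N\to(a,b)$.

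By Theorem~\ref{thm:sp}, any $G\in\SB$ is contained in a wide series-parallel network with isolated terminals. This network has every type. Applying~\eqref{eq:claim} to any edge of $\Bt$ shows that $G$ maps to $B$.

\medskip
\noindent\emph{Necessity.} Fix a weight $p$. For each ordered pair $(a,b)$ of signed vertices, choose a network $N\in\Net_p$ with $N\not\to(a,b)$, if there is one. Let $W_p$ be the parallel composition of $L_p$ and the finitely many chosen networks. Then $W_p\in\Net_p$ by Lemma~\ref{lem:rules}(ii). By Observation~\ref{obs:cycle} and the choice of the networks,
\begin{equation}\label{eq:W}
\text{if $W_p\to(a,b)$, then $ad(a,b)=p$ and $N\to(a,b)$ for all $N\in\Net_p$.}
\end{equation}
Let $\Bt$ have an edge $uv$ whenever $W_p\to(\varepsilon u,\delta v)$ for some weight $p$ and signs $\varepsilon,\delta$. By~\eqref{eq:W}, this is a $k$-partial signed distance graph of $B$. The network $W_1$ is wide and $K_4$-minor-free. So if $B$ bounds $\SB$, then $W_1$ maps to $B$, and $\Bt$ is nonempty.

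It remains to check (E) for each pair $(a,b)$ with $W_p\to(a,b)$. Let $(p,q,r)$ be $k$-good. By Lemma~\ref{lem:rules}(iii), $W_q\cdot W_r\in\Net_p$, so $W_q\cdot W_r\to(a,b)$ by~\eqref{eq:W}. Let $c$ be the image of the middle vertex. Then $W_q\to(a,c)$ and $W_r\to(c,b)$. Thus $c$ is adjacent to $a$ and $b$ in $\Bt$, and~\eqref{eq:W} gives $ad(a,c)=q$ and $ad(c,b)=r$.
\end{proof}

\section{Application to projective cubes}\label{sec:appli}

The \emph{signed projective cube} $SPC(2k-1)$ has vertex set $\mathbb{Z}_2^{2k-1}$. Its positive edges join vectors differing in exactly one coordinate, and its negative edges join vectors differing in all coordinates. In~\cite{BFN19}, the all $k$-good property is verified for it in six cases, according to the signs of $p$, $q$ and $r$. With signed vertices, one case is enough.

Here we do need to know the $k$-good triples. Applying~\eqref{eq:type} to the four terminal paths of $L_q\cdot L_r$ shows that $(p,q,r)$ is $k$-good if and only if
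\begin{equation}\label{eq:good}
p+q+r\text{ is even}\qquad\text{and}\qquad |q-r|\leq p\leq\min\{q+r,\;4k-q-r\}.
\end{equation}

\begin{theorem}[\cite{BFN19}]\label{thm:spc}
$SPC(2k-1)$ bounds $\SB$.
\end{theorem}

\begin{proof}
The edges have $2k$ directions: the standard basis vectors and the all-one vector $J$. A closed walk uses all of them with the same parity. So its length is even, and is at least $2k$ if it is unbalanced. Suppose that $u$ and $v$ differ in $h\geq1$ coordinates. Flipping these coordinates gives a positive $u$--$v$ walk of length $h$. Adding $J$ and flipping the other coordinates gives a negative one of length $2k-h$. Hence the unbalanced-girth is $2k$, and $ad(u,v)=h$ by Observation~\ref{obs:cycle}.

Encode the signed vertex $u$ by the word $(u,0)\in\mathbb{Z}_2^{2k}$, and $-u$ by its complement. Every word encodes exactly one signed vertex. Complementing one of two words turns their Hamming distance $h$ into $2k-h$. So $ad(a,b)$ is the Hamming distance of $a$ and $b$ whenever $b\neq\pm a$.

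Take $\Bt$ to be complete, let $ad(a,b)=p$, and let $(p,q,r)$ be $k$-good. By~\eqref{eq:good}, the numbers $s=(p+q-r)/2$ and $t=(q+r-p)/2$ are integers with $0\leq s\leq p$ and $0\leq t\leq 2k-p$. Obtain $c$ from $a$ by flipping $s$ coordinates where $a$ and $b$ differ and $t$ coordinates where they agree. Then $c$ is at Hamming distance $s+t=q$ from $a$ and $p-s+t=r$ from $b$. So (E) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

\subsection{Relation to earlier work}

Theorems~\ref{thm:main} and~\ref{thm:spc}, the graphs $T_{2k}(p,q,r)$ and the all $k$-good property are due to Beaudou, Foucaud and Naserasr~\cite{BFN17,BFN19}. So is the idea behind Observation~\ref{obs:cycle}, and Lemma~\ref{lem:rules}(i) plays the part of their truncated distance. The word ``wide'' and the use of positive path lengths in place of negative weights follow~\cite{FNX23}. Signed vertices are the vertices of the usual double cover of a signed graph~\cite{Z82,BG09}.

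Following the possible images of the terminals through series and parallel compositions is the labelling method of Pan and Zhu~\cite{PZ02}; see also~\cite{CCPS25}. Gluing together one obstruction for each bad pair, as in $W_p$, is a familiar device from tree and treewidth duality~\cite{HNZ96,FV98}. What we add is the notion of type, its composition rules, and the derivation of both directions of the theorem from them.

\subsection{The weights $k$ and $-k$}\label{sec:k}

In~\cite{BFN19}, two vertices joined by shortest paths of both signs are given a positive algebraic distance. On an unbalanced $2k$-cycle, antipodal vertices therefore have distance $+k$, whatever resigning is applied. If $k$ and $-k$ were nevertheless treated as different weights in the all $k$-good property, no nonempty $\Bt$ could have that property.

To see this, note that the three triples below are $k$-good by~\eqref{eq:good}. From an edge of odd weight $p$, the triple $(p,k,k-1)$ produces an edge of even weight. From an edge of even weight $p$, the triple $(p,k,-k)$ produces an edge $uv$ of weight $-k$. The triple $(-k,1,k-1)$ then produces a positive $u$--$v$ walk of length $k$, so $ad(u,v)=+k$, a contradiction. Since bounds exist by Theorem~\ref{thm:spc}, the identification of $k$ with $-k$ is needed for the statement to be true.

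\subsection{The largest certificate}

The proof also identifies the largest $k$-partial signed distance graph of $B$ with the all $k$-good property. Its edges are exactly the pairs $uv$ such that $N\to(u,v)$ for every series-parallel network $N$ of type $p=ad(u,v)$. Indeed, by~\eqref{eq:claim}, every edge of a graph with the property is such a pair. Conversely, every such pair satisfies $W_p\to(u,v)$, so it is an edge of the graph built in the proof of necessity. That graph has the all $k$-good property whether or not $B$ is a bound, since the hypothesis on $B$ served only to give it an edge.

\end{document}
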